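\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P^{n}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title{THE FIVE VALUE THEOREM\\ FOR MEROMORPHIC MAPPINGS\\
AND TWO QUESTIONS OF FUJIMOTO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine, up to a bounded number of members, the families of
hyperplanes in general position for which Nevanlinna's five value theorem
extends to algebraically nondegenerate meromorphic mappings of $\C^m$ into
$\CP$. Multiplicities are ignored, and the mappings are not assumed to agree
anywhere. Uniqueness holds unless almost all the hyperplanes lie on a special
curve of degree at most $2n-2$ in the dual space. On such a curve it fails at
every truncation level, which answers a question of Fujimoto in the negative.
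In answer to a second question, we extend his theorem on seven generic lines
to $3n+1$ generic hyperplanes, and we show that $2n+3$ do not suffice if
$n\geq 3$.
\begin{center}{\bf R\'esum\'e}\end{center}
Nous d\'eterminons, \`a un nombre born\'e d'\'el\'ements pr\`es, les familles
d'hyperplans en position g\'en\'erale pour lesquelles le th\'eor\`eme des cinq
valeurs s'\'etend aux applications m\'eromorphes alg\'ebriquement non
d\'eg\'en\'er\'ees de $\C^m$ dans $\CP$. Nous r\'epondons aussi \`a deux
questions de Fujimoto.
\end{abstract}

\section{Introduction}

By a theorem of R.~Nevanlinna [15], a nonconstant meromorphic function on $\C$
is determined by the inverse images of five values, taken as sets. The usual
extensions to higher dimension either count multiplicities or add hypotheses
of another kind.

Throughout, $n\geq2$. Let $f,g:\C^m\to\CP$ be meromorphic mappings and $H$ a
hyperplane containing neither image. Write $v_{(f,H)}$ for the intersection
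multiplicity. We say that $f$ and $g$ \emph{share $H$ up to level $l$} if
$$\min\{v_{(f,H)},l\}=\min\{v_{(g,H)},l\}.$$
Level $1$ just means $f^{-1}(H)=g^{-1}(H)$. For $l=\infty$, H.~Fujimoto proved:

\medskip\noindent\textbf{Theorem A.} ([8], [9], [10]; see also [18])
\textit{Let $f,g$ share $q$ hyperplanes in general position with full
multiplicities. Then $f=g$ if the mappings are linearly nondegenerate and
$q\geq3n+2$, or if they are algebraically nondegenerate and $q\geq2n+3$.}

\medskip
For finite $l$, most work follows L.~Smiley [17] in assuming
$$(*)\qquad \dim\big(f^{-1}(H_i)\cap f^{-1}(H_j)\big)\leq m-2\ \ (i\neq j),
\qquad f=g\ \text{ on }\bigcup_j f^{-1}(H_j).$$
Smiley needed $3n+2$ hyperplanes. G.~Dethloff and T.~V.~Tan [6] used fewer at
higher levels, and Z.~Chen and Q.~Yan obtained:

\medskip\noindent\textbf{Theorem B.} ([3])
\textit{Linearly nondegenerate mappings which satisfy $(*)$ and share $2n+3$
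hyperplanes in general position up to level $1$ are equal.}

\medskip
Condition $(*)$ contains a part of the conclusion, and much less is known
without it. P.~Hall [12] proved uniqueness at level $2$ for some special
configurations of lines in $\C P^2$, and Fujimoto proved:

\medskip\noindent\textbf{Theorem C.} ([11])
\textit{There is an integer $l_0$ such that two nondegenerate mappings into
$\C P^2$ sharing seven generic lines up to level $l_0$ are equal.}

\medskip
Here and below, \emph{generic} and \emph{general} mean outside a proper
algebraic subset. Fujimoto raised two questions in [11], which were taken up
in [6] under $(*)$:

+) Is general position of the lines enough in Theorem C?

+) Which statement should replace Theorem C when $n\geq3$?

\medskip
In this paper we answer both, without $(*)$, and we find the extent to which
Nevanlinna's theorem itself holds in $\CP$.

The obstruction can be seen in an example. Let $w$ be an entire function such
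that, for every integer $j$, $w-j$ vanishes to order at least $l$ at $j$ and
at $j-\frac12$. It is transcendental, so
$$f=(zw:-z-w:1),\qquad g=\big((z+\tfrac12)w:-z-\tfrac12-w:1\big)$$
are distinct and algebraically nondegenerate. The lines $H_j$ with
coefficients $(1,j,j^2)$ are in general position, and
$$(f,H_j)=(z-j)(w-j),\qquad (g,H_j)=(z+\tfrac12-j)(w-j).$$
Thus $f$ and $g$ share infinitely many tangents of a conic up to level $l$.

We regard hyperplanes as points of the dual space $P^*=(\CP)^*$, and vectors
of $L=\C^{n+1}$ as linear forms on $P^*$. A product of two vectors is then a
quadratic form on $P^*$. A curve in $P^*$ is \emph{nondegenerate} if it lies
in no hyperplane.

\medskip\noindent\textbf{Definition.} An irreducible nondegenerate algebraic
curve $\Gamma\subset P^*$ is \emph{exceptional} if there are holomorphic maps
$x_1,x_2,y_1,y_2:\C\to L$, with $x_1$ algebraically nondegenerate, such that
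the quadratic forms
\begin{equation}
Q_z=x_1(z)y_2(z)-x_2(z)y_1(z),\qquad z\in\C, \tag{1.1}
\end{equation}
are not all zero and all vanish on $\Gamma$.

\medskip
Put $K=(n+1)(4n+1)$. The main result is the following.

\medskip\noindent\textbf{Theorem 1.}
\textit{Let $H_1,\dots,H_q$ be hyperplanes in general position in $\CP$. Let
$f\neq g$ be algebraically nondegenerate meromorphic mappings of $\C^m$ into
$\CP$ with $f^{-1}(H_j)=g^{-1}(H_j)$ for all $j$. Then:}

(a) \textit{An irreducible curve $\Gamma\subset P^*$ which is not exceptional
contains at most $K\deg\Gamma$ of the $H_j$.}

(b) \textit{If $q>K^n$, then all the $H_j$, with at most $K^n$ exceptions, lie
on one exceptional curve.}

\medskip
The next theorem gives the converse and describes the exceptional curves.

\medskip\noindent\textbf{Theorem 2.}
(a) \textit{Every exceptional curve $\Gamma$ has a subset $\Gamma_0$ of fewer
than $8n^2$ points with this property: for every finite
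$S\subset\Gamma\setminus\Gamma_0$ and all $l,m\geq1$, two distinct
algebraically nondegenerate mappings of $\C^m$ into $\CP$ share all members of
$S$ up to level $l$.}

(b) \textit{An exceptional curve has degree at most $2n-2$. Every irreducible,
nondegenerate, linearly normal curve of degree at most $2n-2$ is exceptional.}

\medskip
Linearly normal means that $L\to H^0(\Gamma,\mathcal O_\Gamma(1))$ is onto.
Curves of genus $\gamma\leq n-2$ embedded by complete linear systems of degree
$n+\gamma$ are examples, so every degree from $n$ to $2n-2$ occurs. For $n=2$
the exceptional curves are the smooth conics. For $n=3$ they are the twisted
cubics and the irreducible nondegenerate quartics cut out by two quadrics (see
the end of Section 4). Here are some consequences.

\medskip
+) The rational normal curve is exceptional, and its points are in general
position. So the answer to the first question is negative in every dimension,
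and neither part of Theorem A survives truncation:

\medskip\noindent\textbf{Corollary 1.}
\textit{For all $n\geq2$, $q$ and $l$, there are $q$ hyperplanes in general
position which are shared up to level $l$ by two distinct algebraically
nondegenerate mappings.}

\medskip
+) For $n=2$ we have $K^n=729$:

\medskip\noindent\textbf{Corollary 2.}
\textit{If $735$ lines are in general position and no six of them are tangent
to a smooth conic, then their inverse images, as sets, determine an
algebraically nondegenerate mapping into $\C P^2$ among all such mappings.}

\medskip
+) The hyperplanes below are in general position by Descartes' rule of signs,
and they lie on an irreducible curve of degree $2n-1$:

\medskip\noindent\textbf{Corollary 3.}
\textit{Two algebraically nondegenerate mappings of $\C^m$ into $\CP$ are
equal if they have the same inverse images, as sets, of the hyperplanes}
$$w_0+tw_1+\dots+t^{n-1}w_{n-1}+t^{2n-1}w_n=0,\qquad t=1,\dots,(2n-1)K+1.$$

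Our last theorem concerns few targets and the second question.

\medskip\noindent\textbf{Theorem 3.}
(a) \textit{There is an integer $l_0=l_0(n)$ with the following property. Let
$3n+1\leq q\leq4n$, and let $f\neq g$ share $q$ generic hyperplanes up to level
$l_0$. Then the image of $f$ lies in an algebraic set of dimension at most
$4n-q$. In particular, at level $l_0$, uniqueness holds for algebraically
nondegenerate mappings with $3n+1$ generic hyperplanes, and for all nonconstant
mappings with $4n$.}

(b) \textit{Let $q=\lfloor5n/2\rfloor+1$, or let $n=3$ and $q=9$. Then, for
every $l$, any $q$ generic hyperplanes are shared up to level $l$ by two
distinct algebraically nondegenerate mappings.}

\medskip
So the number $3n+1$ is sharp for $n=2,3$. For every $n\geq3$, the number
$2n+3$ of Theorem A is insufficient after truncation, even for generic
hyperplanes.

\medskip\noindent\textbf{Remark.} We do not determine the least number of
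generic hyperplanes for $n\geq4$, and we do not claim that $K^n$ is optimal. At
level $n$ there is a quadratic bound which needs only linear nondegeneracy; see
Proposition 3.9.

\medskip
The idea of Theorem 1 is to view $f(z)$ as a moving hyperplane in $P^*$ and to
follow its intersection points with a fixed curve through many $H_j$. Such a
point either lies on $g(z)$ or has small characteristic function. The curve
comes from the standard upper bound for Seshadri constants at several points
(see [13]). Determinants like that of Lemma 3.3 occur in the work of Dolgachev
and Kapranov [7] on monoidal complexes. Quadrics through the points $H_j$ also
govern the positivity of the logarithmic cotangent bundle, as shown by
Darondeau and Rousseau [4] and by D\'erand [5]; the first parameter count in
Lemma 5.2 is akin to the bound $4n-2$ of [5]. The use of the products $h_I$ in
Section 5 is Fujimoto's method [8], [11], in the quantitative form also found
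in [6].

\section{Preliminaries}

It suffices to treat $m=1$. Examples on $\C$ can be pulled back by a projection
$\C^m\to\C$. In the other direction, take a holomorphic map $\phi:\C\to\C^m$
with dense image. The union $I$ of the indeterminacy sets of $f$ and $g$ has
codimension at least $2$, so the set of differences $I-\phi(\C)$ has measure
zero. After a translation, $\phi$ avoids $I$. Then $f\circ\phi$ and
$g\circ\phi$ are distinct if $f$ and $g$ are, and the Zariski closures of the
images are unchanged. If $H$ is shared up to level $l$, the divisors of $(f,H)$
and $(g,H)$ differ only along components where both have multiplicity at least
$l$. Hence $f\circ\phi$ and $g\circ\phi$ share $H$ up to level $l$.

From now on $m=1$, and $f,g:\C\to L\setminus\{0\}$ are reduced representations.
We write $(x,p)=\sum x^ip^i$ and represent fixed points $p\in P^*$ by unit
vectors; $p_j$ stands for $H_j$. The polar form of a quadratic form $Q$ is
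written $Q(p,p')$. We shall use that if $x,y\in L$ are independent, then
$xy'=x'y$ holds only when $(x',y')$ is a multiple of the pair $(x,y)$.

Let $\pi:X\to\C$ be a connected finite ramified covering. Consider functions
$u$ on $X$, continuous off a discrete set, which near each $\xi\in X$ have the
form $-(\ord_\xi u)\log|\zeta|+O(1)$ in a local coordinate $\zeta$ centered at
$\xi$. Put
\begin{gather*}
m(r,u)=\frac1{\deg\pi}\int_0^{2\pi}\sum_{\pi(\xi)=re^{i\theta}}u(\xi)\,
\frac{d\theta}{2\pi},\\
N(r,u)=\frac1{\deg\pi}\int_1^r\sum_{|\pi(\xi)|<t}\ord_\xi u\,\frac{dt}t ,
\end{gather*}
and $T(r,u)=m(r,u)+N(r,u)$. This is additive in $u$ and unchanged by pulling
back from $\C$ to $X$. If $u\leq u'+O(1)$, then $T(r,u)\leq T(r,u')+O(1)$.

\medskip\noindent\textbf{First Main Theorem.} (see [16])
\textit{Let $w$ be a holomorphic map of $X$ into a projective manifold, and $D$
an effective divisor not containing its image. Let $s_D$ be the section
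defining $D$, measured in a smooth metric, and $\omega$ any smooth closed real
$(1,1)$-form in the class of $D$. Then}
$$T\big(r,-\log\|s_D\circ w\|\big)=\frac1{\deg\pi}\int_1^r\frac{dt}t
\int_{|\pi|<t}w^*\omega+O(1).$$

For a hyperplane in projective space this is the characteristic function
$T_w(r)$. We write $N_{(f,p)}$ for the counting function of the zeros of
$(f,p)$, and $N^{[n]}_{(f,p)}$ for its truncation at level $n$.

\medskip\noindent\textbf{Second Main Theorem.} (Cartan [2])
\textit{If $f$ is linearly nondegenerate and $p_1,\dots,p_q$ are in general
position, then, for $r$ outside a set of finite measure,}
$$\sum_{j=1}^q\big(T_f(r)-N^{[n]}_{(f,p_j)}(r)\big)\leq(n+1)T_f(r)+o(T_f(r)).$$

For $x\in L\setminus\{0\}$ and $w\in P^*$ define the nonnegative functions
$$\lambda_p(x)=\log\frac{\|x\|}{|(x,p)|},\qquad
u_p(w)=\log\frac{\|w\|}{\|w\wedge p\|}.$$
If $(x,w)=0$, then $(x,p)=(x,p')$, where $p'$ is the component of $p$
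orthogonal to $w$. Hence
\begin{equation}
u_p(w)\leq\lambda_p(x)\quad\text{whenever }(x,w)=0. \tag{2.1}
\end{equation}

Let $\Gamma\subset P^*$ be an irreducible nondegenerate curve of degree $d$,
with normalization $\tilde\Gamma$. On $\tilde\Gamma$, the function $u_p$
differs by a bounded amount from $-\log\|s_D\|$ for a divisor $D$ of degree
$\mult_p\Gamma$. So for nonconstant $w:X\to\tilde\Gamma$, viewed also as a map
into $P^*$,
\begin{equation}
T(r,u_p\circ w)=\frac{\mult_p\Gamma}{d}\,T_w(r)+O(1). \tag{2.2}
\end{equation}
If $c$ is a smooth point of $\Gamma$ and $x$ cuts the divisor $w_1+\dots+w_d$
on $\tilde\Gamma$, then
\begin{equation}
\lambda_c(x)=\sum_{i=1}^d u_c(w_i)+O(1),\quad\text{uniformly in }x. \tag{2.3}
\end{equation}
Indeed, take a local parametrization $\gamma(t)$ of $\Gamma$ with
$\gamma(0)=c$. For $x$ near a given $x_0$, the Weierstrass preparation theorem
writes $(x,\gamma(t))$ as a unit times $\prod(t-t_i)$, where the $t_i$ are the
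parameters of those $w_i$ which are near $c$. Put $t=0$ and use the compactness
of $\CP$.

\section{Proof of Theorem 1}

We need three lemmas. For irreducible curves, the first is the classical
general position theorem ([1], Chapter III).

\medskip\noindent\textbf{Lemma 3.1.}
\textit{Let $\Gamma\subset P^*$ be a reduced curve whose components are
nondegenerate. A general hyperplane meets $\Gamma$ transversally in
$\deg\Gamma$ smooth points, any $n$ of which are linearly independent.}

\medskip\noindent\textbf{Proof.} Transversality is Bertini's theorem. Suppose
that the last assertion fails. Then, for $x$ in a small open subset of $L$,
there are points $w_i=\gamma_i(t_i(x))$, $0\leq i\leq k$, of the section
$x=0$, such that $2\leq k\leq n-1$, the vectors $w_1,\dots,w_k$ are
independent, and $w_0=\sum_{i\geq1}b_iw_i$ with all $b_i\neq0$. Here the
$\gamma_i$ are local parametrizations with values in $\C^{n+1}$.

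Since $dt_i=-(dx,w_i)/(x,\gamma_i')$, the parameters $t_1,\dots,t_k$ vary
independently. Let $W$ be the span of $w_1,\dots,w_k$. By transversality,
$\gamma_i'\notin W$. Differentiating the relation with only $t_i$ moving among
$t_1,\dots,t_k$, we get $W+\C\gamma_i'=W+\C\gamma_0'$ for $1\leq i\leq k$. So
$\gamma_2'\in W'+\C\gamma_2$, where $W'$ is spanned by
$\gamma_1,\gamma_1',\gamma_3,\dots,\gamma_k$. Now let only $t_2$ vary. Then
$W'$ is fixed and $\gamma_2$ spans a constant line modulo $W'$. Thus $\gamma_2$
stays in a vector space of dimension $k+1\leq n$, a contradiction.
\hfill$\square$

\medskip\noindent\textbf{Lemma 3.2.}
\textit{Let $\Gamma$ be as in Lemma 3.1. Suppose that the forms} (1.1)
\textit{vanish on $\Gamma$ and are not all zero, with $x_1$ algebraically
nondegenerate. Then $\deg\Gamma\leq2n-2$. In particular, $\Gamma$ is
irreducible.}

\medskip\noindent\textbf{Proof.} Choose $z$ such that $Q_z\neq0$ and Lemma 3.1
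applies to $x_1(z)$. As $Q_z$ vanishes on an irreducible nondegenerate curve,
it is irreducible. So $x_1$ divides neither $x_2$ nor $y_1$. The section of
$\Gamma$ by $x_1=0$ lies in the two subspaces $x_1=x_2=0$ and $x_1=y_1=0$ of
codimension $2$, and each contains at most $n-1$ of its points. Finally, every
component has degree at least $n$. \hfill$\square$

\medskip\noindent\textbf{Lemma 3.3.}
\textit{Let $f\neq g$ be linearly nondegenerate, and let $r_\nu\to\infty$
satisfy $T_g(r_\nu)\leq T_f(r_\nu)$. Put
$\Theta_c(r)=T(r,\min\{\lambda_c\circ f,\lambda_c\circ g\})$. Let
$A\subset P^*$ be a set of points $c$ with
$$\liminf_{\nu\to\infty}\frac{\Theta_c(r_\nu)}{T_f(r_\nu)}>\frac{2n}{2n+1}.$$
Then there are holomorphic $\tilde f,\tilde g:\C\to L$ such that the forms
$f\tilde g-\tilde fg$ are not all zero and all vanish on $A$.}

\medskip\noindent\textbf{Proof.} Take $c_0,\dots,c_{2n}\in A$. For $x,y\in L$
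consider the linear map
$$L\oplus L\to\C^{2n+1},\qquad (x',y')\mapsto\big((xy'-x'y)(c_j)\big)_j .$$
Its kernel contains the pair $(x,y)$. So the vector of its signed maximal
minors is $R(x,y)$ times this pair, where $R$ is a polynomial of bidegree
$(n,n)$. For unit vectors $x,y$, Hadamard's inequality bounds $|R(x,y)|$ by a
constant times $\prod_j\max\{|(x,c_j)|,|(y,c_j)|\}$. If $R(f,g)\not\equiv0$, we
obtain
$$\sum_{j=0}^{2n}\Theta_{c_j}(r)\leq
T\Big(r,\log\frac{\|f\|^n\|g\|^n}{|R(f,g)|}\Big)+O(1)
=n\big(T_f(r)+T_g(r)\big)+O(1),$$
contrary to the hypothesis. Hence the equations $(f\tilde g-\tilde fg)(c)=0$,
$c\in A$, in the $2n+2$ components of $\tilde f,\tilde g$, have rank at most
$2n$ over the field of meromorphic functions. Take a holomorphic solution which
is not proportional to the pair $f,g$. Since $f\neq g$, it gives
$f\tilde g-\tilde fg\not\equiv0$. \hfill$\square$

\medskip
Now let $f,g$ be as in Theorem 1. After exchanging them if necessary, we can
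fix $r_\nu\to\infty$ with $T_g(r_\nu)\leq T_f(r_\nu)$, outside the exceptional
set of the Second Main Theorem for $f$. All estimates below are along this
sequence. For an irreducible curve $\Gamma\subset P^*$ of degree $d$, put
$$\kappa=\kappa(\Gamma)=\frac1d\sum_{j=1}^q\mult_{p_j}\Gamma ,$$
and call $\Gamma$ \emph{rich} if $\kappa>K$. A rich curve is nondegenerate,
because a hyperplane contains at most $n$ of the $p_j$, each of multiplicity at
most $d$.

Let $\Gamma$ be rich. On a suitable finite ramified covering $\pi:X\to\C$ there
are holomorphic maps $w_1,\dots,w_d:X\to\tilde\Gamma$ such that $f(\pi(\xi))$
cuts the divisor $\sum w_i(\xi)$. We omit $\pi$ from the notation. Since $f$ is
algebraically nondegenerate, the $w_i$ are nonconstant, and they take distinct
values outside a discrete set.

\medskip\noindent\textbf{Step 1.} \textit{If $w$ is one of the $w_i$ and
$(g,w)\not\equiv0$, then}
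\begin{equation}
(\kappa-n)\,T_w\leq(2n+1)T_f+o(T_f). \tag{3.4}
\end{equation}

Let $\xi\in X$ lie over $z$ with ramification index $\rho$, and suppose that
$a=\ord_\xi(u_{p_j}\circ w)$ is positive. This happens for at most one $j$.
Let $v$ be the order of $(f,p_j)$ at $z$. By (2.1), $a\leq\rho v$. So $v\geq1$,
and by hypothesis $(g,p_j)$ vanishes at $z$. Near $\xi$ we can represent $w$ by
a vector $p_j+O(\zeta^a)$. Therefore $(g,w)$ vanishes at $\xi$ to an order
$b\geq\min\{a,\rho\}$, and
\begin{equation}
a\leq\rho\max\{v-n,0\}+\min\{a,n\rho\}\leq\rho\max\{v-n,0\}+nb. \tag{3.5}
\end{equation}
By the First Main Theorem, the counting function of the zeros of $(g,w)$ is at
most $T_g+T_w+O(1)$. Summing (3.5), we get
$$\sum_jN(r,u_{p_j}\circ w)\leq
\sum_j\big(N_{(f,p_j)}-N^{[n]}_{(f,p_j)}\big)+n(T_g+T_w)+O(1).$$
By (2.1) we also have
$m(r,u_{p_j}\circ w)\leq m(r,\lambda_{p_j}\circ f)=T_f-N_{(f,p_j)}+O(1)$.
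Adding these inequalities, and using (2.2) and the Second Main Theorem,
\begin{align*}
\kappa T_w&\leq\sum_j\big(T_f-N^{[n]}_{(f,p_j)}\big)+n(T_g+T_w)+O(1)\\
&\leq(n+1)T_f+nT_g+nT_w+o(T_f).
\end{align*}
This gives (3.4).

\medskip\noindent\textbf{Step 2.} \textit{Every smooth point $c$ of $\Gamma$
satisfies the hypothesis of Lemma 3.3.}

By (2.2) and (2.3),
\begin{equation}
T_f=\frac1d\sum_{i=1}^dT_{w_i}+O(1). \tag{3.6}
\end{equation}
Let $I$ be the set of $i$ with $(g,w_i)\equiv0$. Outside a discrete set, the
$w_i$ with $i\in I$ are distinct points of the divisors cut by $f$ and by $g$.
Applying (2.3) to both, we find
\begin{equation}
\sum_{i\in I}u_c\circ w_i\leq\min\{\lambda_c\circ f,\lambda_c\circ g\}+O(1).
\tag{3.7}
\end{equation}
Now (3.7), (2.2), (3.6) and (3.4) yield
\begin{equation}
\Theta_c\geq T_f-\frac1d\sum_{i\notin I}T_{w_i}-O(1)
\geq\Big(1-\frac{2n+1}{\kappa-n}\Big)T_f-o(T_f). \tag{3.8}
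\end{equation}
Since $\kappa-n>K-n=(2n+1)^2$, the coefficient exceeds $2n/(2n+1)$.

\medskip\noindent\textbf{Step 3.} Apply Lemma 3.3 to the set of all smooth
points of all rich curves. We obtain one family $Q_z=f\tilde g-\tilde fg$ which
vanishes on every rich curve. Hence every rich curve is exceptional, and (a)
follows. By Lemma 3.2, there is at most one rich curve.

Let $S'$ be the set of those $p_j$ which lie on no rich curve, and suppose that
$\#S'>K^n$. Blow up $P^*$ at $S'$. Let $E_p$ be the exceptional divisors and
$\mathcal H$ the pull-back of a hyperplane. The divisor
$D=K\mathcal H-\sum_{p\in S'}E_p$ has $D^n=K^n-\#S'<0$. By Kleiman's theorem
([13], Theorem 1.4.9), a divisor which is nonnegative on all curves has
$D^n\geq0$. So $D$ is negative on some irreducible curve. As $D$ is positive on
the curves inside the $E_p$, this is the strict transform of a curve
$\Gamma'\subset P^*$ with
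$$\sum_{p\in S'}\mult_p\Gamma'>K\deg\Gamma'.$$
Then $\Gamma'$ is rich and meets $S'$, a contradiction. Thus $\#S'\leq K^n$,
which proves (b). \hfill$\square$

\medskip
Lemma 3.3 also gives the result mentioned in the Remark.

\medskip\noindent\textbf{Proposition 3.9.}
\textit{Let two distinct linearly nondegenerate mappings share hyperplanes
$H_1,\dots,H_q$ in general position up to level $n$. Then all but at most
$(n+1)(2n+1)$ of the $H_j$ lie on a quadric of rank at most $4$ in $P^*$.}

\medskip\noindent\textbf{Proof.} Choose $r_\nu$ as above, and such that
$N^{[n]}_{(f,p_j)}/T_f$ has a limit $1-\delta_j$ for each $j$. Then
$\delta_j\geq0$ and $\sum\delta_j\leq n+1$. Since
$\Theta_{p_j}\geq N^{[n]}_{(f,p_j)}$, Lemma 3.3 applies to the points with
$\delta_j<1/(2n+1)$. \hfill$\square$

\section{Proof of Theorem 2}

All our examples come from the following construction.

\medskip\noindent\textbf{Lemma 4.1.}
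\textit{Let $M=\begin{pmatrix}x_1&x_2\\y_1&y_2\end{pmatrix}$ have holomorphic
entries $\C\to L$, with $x_1$ algebraically nondegenerate, and put
$Q_z=\det M(z)$. Let $p_0,\dots,p_q\in P^*$, where some $2n+1$ of
$p_1,\dots,p_q$ are in general position. Let $J$ be the set of $j\geq1$ for
which $(y_1,p_j)$ and $(y_2,p_j)$ do not both vanish identically. Assume, as
functions of $z$:}

(i) \textit{$Q_z(p_j)\equiv0$ for $j\geq1$, and $Q_z(p_0)\not\equiv0$;}

(ii) \textit{$Q_z(p_i,p_j)\not\equiv0$ for distinct $i,j\in J\cup\{0\}$.}

\noindent\textit{Then, for every $l$, two distinct algebraically nondegenerate
holomorphic curves share $p_0,\dots,p_q$ up to level $l$.}

\medskip\noindent\textbf{Proof.} We shall take $f=\sigma M\eta$ and
$g=\sigma'M\eta$, for holomorphic rows $\sigma,\sigma'$ and a holomorphic
column $\eta$.

\smallskip\emph{Normalization.} A nonzero quadratic form vanishing at
$p_1,\dots,p_q$ is irreducible. Hence $y_1,y_2$ are independent over the
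meromorphic functions, and so are the two rows of $M$. Over $\C$, independent
meromorphic vectors span a holomorphic subbundle, and all holomorphic vector
bundles are trivial. So meromorphic column operations make $y_1,y_2$
holomorphic and independent at every point. We then replace the first row by a
meromorphic combination of the two rows, so that the rows are holomorphic and
independent at every point.

These operations preserve $J$, (i) and (ii). Now $Q_z$ is nonzero, hence
irreducible, for every $z$. Consequently
\begin{equation}
\sigma M(z)\eta\neq0\quad\text{for all }z\text{ and all nonzero }
\sigma,\eta\in\C^2, \tag{4.2}
\end{equation}
because a matrix with a zero entry has a reducible or zero determinant. Outside
a discrete set of $z$, the original vector $x_1(z)$ has the form
$\sigma M(z)\eta$. So the vectors $(1,t)M(z)\eta$, with $t\in\C$, $\eta\in\C^2$
and $z$ in any given nonempty open set, lie on no hypersurface of $\CP$.

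\smallskip\emph{Auxiliary vectors.} Write $M(p)$ for the $2\times2$ matrix of
entire functions obtained by evaluating the entries at $p$. For $j\in J$,
factor $M(p_j)=\alpha_j\beta_j$, with $\alpha_j$ a nowhere zero holomorphic
column and $\beta_j=(\beta_{j1},\beta_{j2})$ a holomorphic row. Put
$k_j=(\beta_{j2},-\beta_{j1})^t$ and $v_j=M(p_0)k_j$. Polarizing the
determinant gives
$$2Q_z(p_i,p_j)=\det(\alpha_i,\alpha_j)\det\binom{\beta_i}{\beta_j},\qquad
2Q_z(p_0,p_j)=\pm\det(\alpha_j,v_j).$$
Let $E$ be the discrete set of zeros of $Q_z(p_0)$ and of the functions in
(ii). Outside $E$, the vector $\alpha_j$ is independent of $v_j$ and of each
$\alpha_i$ with $i\neq j$.

\smallskip\emph{Choice of the rows.} Choose distinct $z_k\to\infty$, and
$t_k,\eta_k$, such that the vectors $(1,t_k)M(z_k)\eta_k$ lie on no
hypersurface. Take an entire function $a$ with $a(z_k)=t_k$, and put
$$\sigma=(1,a+c),\qquad\sigma'=(1,a+c')$$
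with constants $c\neq c'$. In each degree, lying on no hypersurface is a
Zariski open condition on $c$ which holds at $c=0$. So, for all but countably
many $c$:
\begin{equation}
\text{the vectors }\sigma(z)M(z)\eta\ \ (z\in\C,\ \eta\in\C^2)
\text{ lie on no hypersurface.} \tag{4.3}
\end{equation}
By the identity theorem, this remains true if $z$ is confined to a nonempty
open set.

Choose such a $c$ for which, in addition, no $\sigma\alpha_j$ has a zero on $E$
and no $\sigma\alpha_j$ or $\sigma v_j$ vanishes identically. Let $E'$ be the
set of zeros of these functions outside $E$. Next choose $c'$ such that
$\sigma'$ has the same properties and no $\sigma'\alpha_j$ or $\sigma'v_j$ has
a zero on $E'$. Again only countably many values are excluded.

Let $Z_j$ be the zero set of $(\sigma\alpha_j)(\sigma'\alpha_j)$. By these
choices and the independence statements above, the $Z_j$ are disjoint from each
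other and from $E$. For the same reasons, $\sigma v_j$ and $\sigma'v_j$ have no
zeros on $Z_j$.

\smallskip\emph{Choice of the column.} Let $G$ be the matrix with rows
$\sigma M(p_0)$ and $\sigma'M(p_0)$. Then $\det G=(c'-c)Q_z(p_0)$ has no zeros
outside $E$. For a nowhere zero entire function $u$, let $\eta$ be the column
$\operatorname{adj}(G)(u,1)^t$ divided by the greatest common divisor of its
entries. Put $f=\sigma M\eta$ and $g=\sigma'M\eta$. By (4.2), these are reduced
representations of distinct curves, and $(f,p_0)=u\,(g,p_0)$.

By interpolating $\log u$, we can prescribe finite jets of $u$, with nonzero
values, on any discrete set. First, we require that $u-\sigma v_j/\sigma'v_j$
vanish to order at least $l$ at each point of $Z_j$, for all $j\in J$. Second,
at a point outside $E$, the direction of $\eta$ takes all values but two as $u$
runs over $\C^*$. So, by (4.3) for $\sigma$ and $\sigma'$, we can prescribe $u$
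on a further discrete set, disjoint from $E$ and the $Z_j$, so that $f$ and $g$
are algebraically nondegenerate.

The hyperplane $p_0$ is shared with full multiplicities. So is $p_j$ for
$j\geq1$, $j\notin J$, since then $(f,p_j)=(g,p_j)$. For $j\in J$,
$$(f,p_j)=(\sigma\alpha_j)(\beta_j\eta),\qquad
(g,p_j)=(\sigma'\alpha_j)(\beta_j\eta),$$
so the multiplicities agree outside $Z_j$. At a point of $Z_j$, the matrix $G$
is invertible and $Gk_j=(\sigma v_j,\sigma'v_j)^t$. Hence $\eta$ is a multiple
of $k_j$ up to terms of order $l$. As $\beta_jk_j=0$, the function
$\beta_j\eta$ vanishes to order at least $l$, and both multiplicities are at
least $l$. \hfill$\square$

\medskip\noindent\textbf{Proof of (a).} Let $\Gamma$ be exceptional, of degree
$d$, with forms $Q_z$. By Lemma 3.2, $d\leq2n-2$. Consider the pairs of
distinct points $p,p'\in\Gamma$ with $Q_z(p,p')\equiv0$. The line through such
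a pair lies on every $Q_z$. If there were infinitely many pairs, an irreducible
curve of them would sweep out an irreducible surface containing $\Gamma$ and
lying on every $Q_z$. That surface contains irreducible nondegenerate curves of
arbitrarily large degree, against Lemma 3.2.

So these pairs are isolated points of a linear section of $\Gamma\times\Gamma$
in its Segre embedding, which has degree $2d^2$. By B\'ezout's theorem there
are at most $2d^2<8n^2$ of them. Let $\Gamma_0$ be the set of their first
members.

Given $S\subset\Gamma\setminus\Gamma_0$, add $2n+1$ general points of $\Gamma$,
and call the resulting points $p_1,\dots,p_q$. Then $Q_z(p_i,p_j)\not\equiv0$
for $i\neq j$. In particular, $Q_z(\,\cdot\,,p_j)\not\equiv0$, so the
hypotheses of Lemma 4.1 hold with a general $p_0$. \hfill$\square$

\medskip\noindent\textbf{Proof of (b).} The degree bound is Lemma 3.2. Let
$\Gamma$ be linearly normal of degree $d\leq2n-2$, and let $\tilde\Gamma$ have
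genus $\gamma$. By the theorems of Clifford and Riemann--Roch,
$\gamma\leq d-n$. Put $k=d-n+1$, so that $\gamma<k\leq n-1$.

Let $Y$ be the variety of pairs $(F,x_1)$, where $F$ is a set of $k$
independent smooth points of $\Gamma$ and $x_1\in L$ vanishes on $F$. It is a
vector bundle over an open subset of the $k$-th symmetric power of
$\tilde\Gamma$. Since $k>\gamma$, it is birational to the product of the
Jacobian of $\tilde\Gamma$ and an affine space. This product carries a Zariski
dense entire curve. By Lemma 3.1, $x_1:Y\to L$ is dominant.

At a general point of $Y$, the section of $\Gamma$ by $x_1$ is $F\cup F'$,
where $F'$ consists of $n-1$ further smooth points. The forms vanishing on $F$
make up a space of dimension at least $2$, and so do those vanishing on $F'$.
Choose $x_2$ in the first space and $y_1$ in the second, rational on $Y$ and
not proportional to $x_1$. Then $x_2y_1/x_1$ is a regular section of
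$\mathcal O_\Gamma(1)$. By linear normality it is the restriction of a unique
$y_2\in L$, again rational on $Y$. The form $x_1y_2-x_2y_1$ is nonzero and
vanishes on $\Gamma$. Composing with the entire curve and clearing
denominators, we see that $\Gamma$ is exceptional. \hfill$\square$

\medskip
For $n=3$, the forms $Q_z$ of an exceptional curve cannot all be proportional,
since a general plane section of an irreducible quadric surface is irreducible.
So the curve is a twisted cubic or the complete intersection of two quadrics.
Both are linearly normal, which gives the list in the Introduction.

\section{Proof of Theorem 3}

Let $3n+1\leq q\leq4n$. We first define some constructible subsets of
$\CP\times(P^*)^q$.

Let $Y_0$ be the set of $([x],p_1,\dots,p_q)$ such that at least $q-1$ of the
$p_j$ lie on a nonzero quadratic form of the shape $xy'-x'y$.

For $x,y,\dot x,\dot y\in L$, a quadratic form $B$ and a number $\epsilon$, put
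$$Q_\epsilon=\dot xy-x\dot y-\epsilon xy,\qquad
R_\epsilon=B-2\epsilon x\dot y-\epsilon^2xy.$$
Let $e=(e_1,\dots,e_q)\in\mathbb Q^q$ have no $q-1$ equal entries. Let $W_e$ be
the set of $(x,y,\dot x,\dot y,p_1,\dots,p_q)$, with $x$, $y$ and all $Q_{e_j}$
nonzero, for which some $B\in xL+yL$ satisfies
\begin{equation}
Q_{e_j}(p_j)=R_{e_j}(p_j)=0,\qquad j=1,\dots,q. \tag{5.1}
\end{equation}
Let $Y_e$ be its image under the projection to $([x],p_1,\dots,p_q)$.

\medskip\noindent\textbf{Lemma 5.2.}
\textit{The sets $Y_0$ and $Y_e$ have dimension at most $qn+4n-q$.}

\medskip\noindent\textbf{Proof.} For fixed $x$, the forms $xy'-x'y$ make up a
cone of dimension $(n+1)+(2n-1)=3n$, as one sees by reducing modulo $x$. Hence
$$\dim Y_0\leq n+(3n-1)+(q-1)(n-1)+n=qn+4n-q.$$

For $Y_e$, fix general $x,y,\dot x,\dot y$. The quadrics $Q_{e_j}=0$ are then
irreducible. We claim that the tuples $(p_j)$ for which (5.1) has a solution
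$B$ are not dense in the product of these quadrics. Otherwise they contain a
dense open subset $U$. Shrinking $U$, we may assume that $xy$ vanishes at no
$p_j$ and that the numbers
\begin{equation}
2\frac{(\dot y,p_j)}{(y,p_j)}+e_j,\qquad j=1,\dots,q, \tag{5.3}
\end{equation}
are pairwise distinct.

Choose a point of $U$ one coordinate at a time, each $p_j$ being general. Let
$\mathcal B_j$ be the affine space of those $B\in xL+yL$ which satisfy (5.1)
for the first $j$ indices. Then $\dim\mathcal B_0=2n+1$ and
$\mathcal B_q\neq\emptyset$. The dimension drops at step $j$ unless $R_{e_j}$
is a multiple of $Q_{e_j}$ for every $B\in\mathcal B_{j-1}$. Since $q>2n+1$,
this happens for some $j$. Put $\epsilon=e_j$ and take $B\in\mathcal B_q$, so
that $R_\epsilon=\mu Q_\epsilon$ with $\mu\in\C$. Then, for every $i$,
$$R_{e_i}-\mu Q_{e_i}=(e_i-\epsilon)\,x\,
\big(\mu y-2\dot y-(e_i+\epsilon)y\big).$$
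The left side vanishes at $p_i$. So the $i$-th number in (5.3) equals
$\mu-\epsilon$ whenever $e_i\neq\epsilon$. There are at least two such $i$, a
contradiction.

The claim gives $\dim W_e\leq4n+3+q(n-1)$. The set $W_e$ is invariant under
scaling $(x,\dot x)$, under scaling $(y,\dot y)$, and under
$(\dot x,\dot y)\mapsto(\dot x+bx,\dot y+by)$. For the last operation, replace
$B$ by $B+2b(\dot xy-x\dot y)$, which changes $R_\epsilon$ into
$R_\epsilon+2bQ_\epsilon$. Thus the fibers of $W_e\to Y_e$ have dimension at
least $3$, and the lemma follows. \hfill$\square$

\medskip\noindent\textbf{Proof of (a).} Let $f\neq g$ share $p_1,\dots,p_q$ up
to level $l$. We may assume that $f$ is nonconstant. Put
$h_j=(f,p_j)/(g,p_j)$, and $h_I=\prod_{j\in I}h_j$ for
$I\subset\{1,\dots,q\}$ with $\#I=n+1$. Below, $C_1,C_2$ depend only on $n$,
and the estimates hold outside a set of finite measure.

At a zero or pole of $h_j$ we have $v_{(f,H_j)}\geq l$. So the set of all zeros
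and poles of the $h_j$ has reduced counting function at most $qT_f/l+O(1)$.

Call a minimal linearly dependent subfamily of the $h_I$ a \emph{circuit}. For
a circuit $h_{I_0},\dots,h_{I_t}$ with $t\geq2$, the curve
$\varphi=(h_{I_1}:\dots:h_{I_t})$ is linearly nondegenerate. The relation gives
$t+1$ hyperplanes in general position which $\varphi$ meets only over the set
just described. By the Second Main Theorem,
$$(1-o(1))\,T_\varphi\leq(t+1)(t-1)\,qT_f/l+O(1).$$
For $t=1$ the ratio of the two members is constant. Hence
\begin{equation}
T_{h_I/h_{I'}}\leq C_1T_f/l+O(1)\quad
\text{if $h_I$ and $h_{I'}$ lie in a common circuit.} \tag{5.4}
\end{equation}

Let $\Lambda\subset\mathbb Q^q$ be spanned by the corresponding differences
$1_I-1_{I'}$ of indicator vectors. It lies in the hyperplane $\Lambda_0$ of
vectors with sum zero, and it belongs to a finite list depending only on $n$
and $q$. For each $\Lambda\neq\Lambda_0$ in this list, fix in advance a vector
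$e$ orthogonal to $\Lambda$ whose entries are not all equal. Let $Y$ be the
union of $Y_0$ and of the $Y_e$ for those chosen $e$ which have no $q-1$ equal
entries. We show that, if $l$ exceeds a bound depending only on $n$, then
\begin{equation}
(f(z),p_1,\dots,p_q)\in Y\quad\text{for all $z$ outside a discrete set.}
\tag{5.5}
\end{equation}

Let $A(h)$ be the $q\times(2n+2)$ matrix with rows $(p_j,-h_jp_j)$. Its kernel
contains the pair $f,g$. Take a point $z$ where $A(h)$ has its generic rank,
where $x=f(z)$ and $y=g(z)$ are independent, and where no $(f,p_j)$ or
$(g,p_j)$ vanishes.

\medskip\noindent\textbf{Case 1.} The rank is at most $2n$. A second kernel
vector $(x',y')$ gives a nonzero form $xy'-x'y$ vanishing at all the $p_j$. So
the point in (5.5) lies in $Y_0$.

\medskip\noindent\textbf{Case 2.} The rank is $2n+1$. By Cramer's rule, the
homogeneous coordinates of $f$ are polynomials of degree at most $n+1$ in the
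$h_j/h_1$. If $\Lambda=\Lambda_0$, then a bounded power of each $h_j/h_1$ is a
product of a bounded number of the quotients in (5.4). This gives
$T_f\leq C_2T_f/l+O(1)$, which is impossible for $l>C_2$. So
$\Lambda\neq\Lambda_0$. Let $e$ be the vector chosen for $\Lambda$.

For $s\in\C$, replace each $h_j$ by $h_j\exp(e_js)$. This multiplies all
members of a circuit by the same factor. The circuit relations span all linear
relations among the $h_I$, so all these relations persist. By Laplace
expansion, the minors of order $2n+2$ of $A(h)$ are linear forms in the $h_I$
with constant coefficients. They therefore remain zero.

So, at our point $z$ and for small $s$, the kernel is spanned by a holomorphic
vector $(x(s),y(s))$ with value $(x,y)$ at $s=0$, and
$$(x(s),p_j)=h_j(z)\exp(e_js)\,(y(s),p_j),\qquad j=1,\dots,q.$$
Differentiate once and twice at $s=0$, and multiply by $(y,p_j)$. This gives
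(5.1), where dots denote derivatives and $B=\ddot xy-x\ddot y$.

No $Q_\epsilon$ is zero. Otherwise $Q_{e_j}=(\epsilon-e_j)xy$, and (5.1) would
force all the $e_j$ to equal $\epsilon$. If $q-1$ of the $e_j$ are equal to
some $\epsilon$, the form $Q_\epsilon$ shows that the point in (5.5) lies in
$Y_0$. If not, it lies in $Y_e$. This proves (5.5).

\medskip
By Lemma 5.2, the fiber of the Zariski closure of $Y$ over a generic
$(p_1,\dots,p_q)$ has dimension at most $4n-q$. By (5.5), this fiber contains
the image of $f$. \hfill$\square$

\medskip\noindent\textbf{Proof of (b).} Put $k=\lfloor n/2\rfloor$, so that
$\lfloor5n/2\rfloor+1=k+2n+1$. After a projective transformation we may fix
independent points $p_1,\dots,p_k$. Let $L_1\subset L$ be the space of forms
vanishing at them; it has dimension $n+1-k\geq2$.

Let $\mathcal I$ be the set of tuples $(M,p_0,p_{k+1},\dots,p_{k+2n})$ such
that $M$ has entries $x_1,x_2\in L$ and $y_1,y_2\in L_1$, the form $Q=\det M$
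is irreducible, and $Q(p_j)=0$ for $j>k$. This is an irreducible variety. Note
that $Q$ also vanishes at $p_1,\dots,p_k$.

We claim that the projection of $\mathcal I$ to
$(x_1,p_0,p_{k+1},\dots,p_{k+2n})$ is dominant. When $x_2,y_1,y_2$ vary and
$x_1$ is fixed, the first order variations of $Q$ fill the space
$$\mathcal N=x_1L_1+x_2L_1+y_1L.$$
For general $M$, the forms $x_1,x_2$ are independent modulo $y_1$, and
$x_1\notin L_1$. So, modulo $y_1$, there is no nontrivial relation
$x_1b_1+x_2b_2=0$ with $b_1,b_2\in L_1$. Hence
$\dim\mathcal N=(n+1)+2(n-k)$. The restriction of $\mathcal N$ to the quadric
$Q=0$ has dimension $3n-2k\geq2n$. Therefore evaluation at $2n$ general points
of this quadric maps $\mathcal N$ onto $\C^{2n}$. The implicit function theorem
now proves the claim.

The following conditions define a dense open subset $\mathcal I^0$ of
$\mathcal I$:

$\bullet$ $Q(p_0)\neq0$, and $Q(p_i,p_j)\neq0$ for distinct
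$i,j\in\{0,k+1,\dots,k+2n\}$;

$\bullet$ the $2n$ linear equations $Q(p_j)=0$, $j>k$, in the unknowns
$x_1,x_2$ are independent.

\noindent The second holds generically because $y_1L+y_2L$ has dimension
$2n+1$, and so its restriction to the quadric has dimension $2n$.

Fix generic $p_0,p_{k+1},\dots,p_{k+2n}$. The fiber of $\mathcal I^0$ over them
dominates $L$ by means of $x_1$. It is open in a vector bundle over an open
subset of $L_1\times L_1$, so it is rational. Composing a birational
parametrization with a Zariski dense entire curve and clearing denominators, we
get a holomorphic matrix $M(z)$. It satisfies the hypotheses of Lemma 4.1, with
$J\subset\{k+1,\dots,k+2n\}$. This settles the case $q=\lfloor5n/2\rfloor+1$.

Finally let $n=3$. Eight generic points $p_1,\dots,p_8$ lie on a smooth quartic
curve $\Gamma$, the base locus of a pencil of quadrics. By the end of
Section 4, $\Gamma$ is exceptional and its forms $Q_z$ span the pencil. No line
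lies in the base locus, so $Q_z(p_i,p_j)\not\equiv0$ for $1\leq i<j\leq8$. The
remaining hypotheses of Lemma 4.1 hold for every $p_0$ outside $\Gamma$ and its
tangent lines at the $p_j$. This gives nine generic hyperplanes and completes
the proof. \hfill$\square$

\end{document}
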